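\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ri}{relint}

\begin{document}

\title{Sampling and Packing Excesses of Convex Bodies are not Comparable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a convex body $K\subset\R^d$. Let $\ft(K)$ be the reciprocal of its
translative packing density, and let $\fr(K)$ be the least density, in units of
$|K|$, of a weighted Parseval frame of exponentials for $L^2(K)$. Fuglede's
conjecture for convex bodies, proved by Lev and Matolcsi, says that $\ft(K)-1$
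and $\fr(K)-1$ vanish together. Huang's quantitative Fuglede problem asks whether
they are comparable in each fixed dimension. We prove that the answer is negative.
The ratio
\[
\frac{\fr(K)-1}{\ft(K)-1}
\]
takes arbitrarily large values when $d\ge8$, and arbitrarily small values when
$d\ge15$. Moreover, neither excess is bounded by a power of the other with an
exponent independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be a convex body. We study locally finite sets
$\Lambda\subset\R^d$, with weights $w_\lambda>0$, for which
\begin{equation}\label{eq:frame}
\sum_{\lambda\in\Lambda}w_\lambda|\hat f(\lambda)|^2=\|f\|_2^2,\qquad f\in L^2(K).
\end{equation}
Writing $D^-$ for the lower Beurling density and $\delta_T(K)$ for the largest
density of a packing by translates of $K$, put
\[
\fr(K)=\inf_\Lambda\frac{D^-(\Lambda)}{|K|},\qquad \ft(K)=\frac1{\delta_T(K)}.
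\]
Both numbers are at least $1$. The first equals $1$ exactly when $L^2(K)$ has an
orthogonal basis of exponentials, and the second exactly when $K$ tiles by
translations (see \cite{Hu}). Fuglede \cite{Fu} conjectured that these properties
are equivalent. This fails for general sets \cite{Ta,KM}, but Lev and Matolcsi
\cite{LM} proved it for convex bodies.

The \emph{quantitative Fuglede problem} of Huang \cite[Section 1.4]{Hu} asks for
constants $0<c_d\le C_d<\infty$ such that
\begin{equation}\label{eq:huang}
c_d\,(\ft(K)-1)\le\fr(K)-1\le C_d\,(\ft(K)-1)
\end{equation}
for all convex bodies in $\R^d$. We show that both inequalities are false.

\begin{thm}\label{thm:main}
\textup{(i)} For every $d\ge8$ there are centrally symmetric convex polytopes
$K_\eps\subset\R^d$ such that, as $\eps\to0$,
\[
\fr(K_\eps)-1\asymp\eps^2,\qquad \ft(K_\eps)-1=O(\eps^{k}),\qquad k=\max(4,d-9).
\]
\textup{(ii)} For every $d\ge15$ there are centrally symmetric convex polytopes
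$K_\eps\subset\R^d$ such that, as $\eps\to0$,
\[
\ft(K_\eps)-1\asymp\eps^2,\qquad \fr(K_\eps)-1=O(\eps^{k}),\qquad k=\max(4,d-16).
\]
\end{thm}

Huang showed that in a fixed dimension the two excesses tend to zero together
\cite[Proposition 14.1]{Hu}, and that \eqref{eq:huang} holds for a union of two
equal intervals \cite[Proposition 10.1]{Hu}. By Theorem \ref{thm:main}, a bound for
either excess by the $\alpha$-th power of the other requires $\alpha=O(1/d)$. We do
not decide whether such a bound holds. The right inequality in \eqref{eq:huang} is
also left open for $2\le d\le7$, and the left one for $2\le d\le14$.

The proof uses a quantitative form of the weak tiling argument of \cite{LM} (see
also \cite{KLM}), and the Hadamard matrix and divisibility argument of Tao
\cite{Ta}. It also uses the familiar fact that the columns of a tiling by a prism,
and the layers of its spectrum, can be shifted independently (compare \cite{GL}).
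The main additional ingredient is a way to impose prescribed constraints on these
shifts by a very small convex modification of the prism.

\section{Preliminaries}

\subsection{Notation and assumptions}

Throughout $d=n+1$ with $n\ge4$. Points of $\R^d=\R^n\times\R$ are written $(x,z)$
and frequencies $(\xi,s)$. We put
\[
\e(\theta)=e^{2\pi i\theta},\qquad
\hat f(\lambda)=\int f(x)\e(-\lambda\cdot x)\,dx,\qquad
\T=\R/\Z,\qquad I=[-\tfrac12,\tfrac12].
\]
The parameter $\eps>0$ is always assumed to be small enough. Positive constants
$c,C$ may depend on $n$ and on the system of arcs defined below, but never on $\eps$.

\subsection{The lattice $D_n$}

Let $\ell(x)=x_1+\dots+x_n$ and
\[
L=\{v\in\Z^n:\ \ell(v)\text{ is even}\}.
\]
This lattice has covolume $2$ and is generated by its \emph{roots} $\pm e_i\pm e_j$,
$i\ne j$. Its Voronoi cell is (see \cite[Chapter 21]{CS})
\[
P_0=\{x:\ x\cdot v\le1\text{ for all roots }v\},\qquad I^n\subset P_0\subset[-1,1]^n.
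\]
Let $F_v=P_0\cap\{x\cdot v=1\}$, and call two roots \emph{adjacent} if $v\cdot w=1$.
Signed permutations act transitively on the roots, and
\[
F_{e_1+e_2}=\{x:\ x_1+x_2=1,\ |x_j|\le\min(x_1,x_2)\text{ for }j\ge3\}.
\]
Hence $F_v=v-F_v$, and each point of the relative boundary of $F_v$ lies in $F_w$
for some $w$ adjacent to $v$. The roots adjacent to $v$ span $\R^n$, and the map
$w\mapsto v-w$ permutes them.

For $t\in\{0,\pm1\}^n$ and $v\in L$, write $v\preceq t$ if $v_i\in\{0,t_i\}$ for
all $i$. The numbers $v_i(v_i-t_i)$ are non-negative integers, so
\begin{equation}\label{eq:slack}
v\cdot(v-t)=0\ \text{ if }v\preceq t,\qquad v\cdot(v-t)\ge c|v|^2\ \text{ otherwise}.
\end{equation}

\subsection{Systems of arcs, definition of the bodies}

\begin{defn}
A \emph{system} is a non-empty set $T\subset L\cap\{0,1\}^n$ with
$k:=\min_{t\in T}\ell(t)\ge4$, together with a closed arc $J_t\subsetneq\T$
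(possibly one point) for each $t\in T$. We call $k$ its \emph{order}.

A \emph{packing solution} is a function $u:L\to\T$ such that
\[
u(v+t)-u(v)\in J_t,\qquad v\in L,\ t\in T.
\]
A \emph{sampling solution} is a sequence $(\xi_j)_{j\in\Z}$ in $\R^n$ such that, for
each $t\in T$, the distribution
\[
\Theta_t(z)=\sum_{j\in\Z}\e(t\cdot\xi_j+jz)
\]
on $\T$ is supported in $J_t$.
\end{defn}

A distribution with finite support and bounded Fourier coefficients is a
combination of point masses. In particular, when $J_t=\{0\}$ the last condition
says that $t\cdot\xi_j$ is constant modulo $1$.

Fix a system. Choose intervals $O_t=(c_t-r_t,c_t+r_t)$, with $|c_t|\le\frac12$ and
$0<r_t\le\frac12$, which project bijectively onto $\T\setminus J_t$. Put
\[
g_t(z)=r_t-|z-c_t|,\quad g_{-t}(z)=g_t(-z)\quad(t\in T),\qquad
g_v=0\quad(v\in L\setminus\pm T).
\]
These functions are concave, and $|g_v|\le\frac32$ on $[-1,1]$. With the scalar product
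\[
Q(x,y)=x\cdot y-\eps\,\ell(x)\ell(y),\qquad Q(x)=Q(x,x),
\]
we define
\begin{equation}\label{eq:D}
D=\bigl\{(x,z):\ |z|<1,\ \ Q(x,v)<Q(v)+\eps g_v(z)\text{ for all }v\in L\setminus\{0\}\bigr\}
\end{equation}
and $K=K_\eps=\frac12\overline D$. The inequalities for the roots bound $x$, so
those with large $|v|$ are redundant. Thus $K$ is a centrally symmetric convex
polytope and $D=\Int(K-K)$. A set $X$ gives a packing $K+X$ exactly when
$(X-X)\cap D=\{0\}$.

Let $P^+=\{x: Q(x,v)\le\frac12Q(v)\text{ for all roots }v\}$. For each fixed
$\kappa>0$ and all small $\eps$,
\begin{equation}\label{eq:sandwich}
(1-\kappa)P_0\times I\subset K\subset P^+\times I\subset(1+\kappa)P_0\times I.
\end{equation}
In particular $[-\frac14,\frac14]^d\subset K\subset[-2,2]^d$.

\subsection{Estimates for $K_\eps$}

\begin{lem}\label{lem:body}
\textup{(a)} $|K|=2+O(\eps^k)$.

\textup{(b)} If $t\in T$, $z\in O_t$ and $|y|\le c\,\eps g_t(z)$, then $(t+y,z)\in D$.

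\textup{(c)} If $w$ is a root, $|y|\le c$, $|z|<1$ and $(w+y,z)\notin D$, then $Q(y,w)\ge0$.
\end{lem}

\begin{proof}
(a) Let $P\subset P^+$ be the Voronoi cell of $L$ with respect to $Q$, so that
$|P|=2$. If $(x,z)$ lies in the symmetric difference of $K$ and $P\times I$, then
$x\in P^+$ and, after a possible change of the sign of $x$,
$Q(x,t)\ge\frac12Q(t)-\eps$ for some $t\in T$. Let $S$ be the support of $t$. Then
\[
\sum_{i\in S}x_i\ge\tfrac12\#S-C\eps,\qquad x_i+x_j\le1+C\eps\quad(i\ne j).
\]
Every pair in $S$ belongs to a partition of $S$ into pairs, so $x_i+x_j=1+O(\eps)$
for all distinct $i,j\in S$. Since $\#S\ge4$, this gives $x_i=\frac12+O(\eps)$ for
all $i\in S$. Such points fill a volume $O(\eps^k)$.

(b) The inequality in \eqref{eq:D} for $v=t$ reads $Q(y,t)<\eps g_t(z)$, which is
true. If $v\preceq t$ and $v\ne0,t$, then
\begin{equation}\label{eq:sub}
Q(v)-Q(t,v)=\eps\,\ell(v)\bigl(\ell(t)-\ell(v)\bigr)\ge4\eps,
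\end{equation}
as both factors are positive and even. This exceeds $Q(y,v)-\eps g_v(z)$. For the
remaining $v$, \eqref{eq:slack} gives $Q(v)-Q(t,v)\ge c|v|^2$, which is more than enough.

(c) The only $v\in L$ with $v\preceq w$ are $0$ and $w$. By \eqref{eq:slack}, the
inequality for $v=w$ is the only one that can fail.
\end{proof}

\subsection{Parseval measures}

Call a positive measure $\sigma$ on $\R^d$ \emph{Parseval} if
$\int|\hat f|^2d\sigma=\|f\|_2^2$ for all $f\in L^2(K)$.

\begin{lem}\label{lem:parseval}
A positive measure $\sigma$ is Parseval if and only if it is translation bounded and
\begin{equation}\label{eq:pars}
\int\hat F\,d\sigma=F(0),\qquad F\in C_c^\infty(D).
\end{equation}
Translates of Parseval measures are Parseval.
\end{lem}

\begin{proof}
The last claim holds because $L^2(K)$ is invariant under modulations. Let $\sigma$
be Parseval. Testing on modulations of $\mathbf 1_K$ shows that it is translation
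bounded. Polarization gives \eqref{eq:pars} for $F=f*\tilde g$, where
$f,g\in C_c^\infty(\Int K)$ and $\tilde g(x)=\overline{g(-x)}$. Letting $g$ tend to
a point mass at $y\in\Int K$, we get it for $F\in C_c^\infty(\Int K-y)$. These open
sets cover $D$, and we conclude by a partition of unity. For the converse take
$F=f*\tilde f$ and use the density of $C_c^\infty(\Int K)$ in $L^2(K)$.
\end{proof}

\subsection{Strategy of the proof}

We establish the following for every system:
\begin{align*}
\ft(K_\eps)-1&=O(\eps^k)\ \text{ if a packing solution exists},
&&\ft(K_\eps)-1\asymp\eps^2\ \text{ if not};\\
\fr(K_\eps)-1&=O(\eps^k)\ \text{ if a sampling solution exists},
&&\fr(K_\eps)-1\asymp\eps^2\ \text{ if not}.
\end{align*}
The upper bounds are Proposition \ref{prop:upper}, and the lower bounds are
Propositions \ref{prop:lowt} and \ref{prop:lowr}. For the lower bounds we show that
an excess $o(\eps^2)$ forces the lattice $L$ to appear with precision $o(\eps)$. At
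this precision the constraints in Lemma \ref{lem:body}(b) take effect. Theorem
\ref{thm:main} then follows from Proposition \ref{prop:systems}, which gives systems
with a solution of one kind only.

\section{Upper Bounds for $\ft(K)$ and $\fr(K)$}

\begin{prop}\label{prop:upper}
We always have $\ft(K),\fr(K)\le1+C\eps^2$. If there is a packing solution, then
$\ft(K)\le1+C\eps^k$. If there is a sampling solution, then $\fr(K)\le1+C\eps^k$.
\end{prop}

\begin{proof}
Define a linear map $A$ by $Q(Ax,y)=\sum_{i<j}(y_ix_j-y_jx_i)$. It is the product of
a symmetric and an antisymmetric matrix, so it has trace zero and
$\det(1+\eps A)=1+O(\eps^2)$. We claim that the lattice
$M=\bigl((1+\eps A)L\bigr)\times\Z$ meets $D$ only at $0$. For non-zero
$v\notin\pm T$ it is enough to note that $Q(v+\eps Av,v)=Q(v)$. For $t\in T$, let
$v$ be the sum of the first two basis vectors in the support of $t$. Then
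$Q(At,v)=2\ell(t)-4$, and \eqref{eq:sub} gives $Q(t+\eps At,v)=Q(v)$. The case of
$-t$ is symmetric, and the claim follows. So $K+M$ is a packing. By Poisson's formula
and Lemma \ref{lem:parseval}, the dual lattice with equal weights satisfies
\eqref{eq:frame}. Hence $\ft(K)$ and $\fr(K)$ are at most
$2\det(1+\eps A)/|K|=1+O(\eps^2)$.

Next let $u$ be a packing solution and put
\[
X=\{(v,z):\ v\in L,\ z\equiv u(v)\bmod1\}.
\]
A point $(v,z)$ with $v\in L\setminus\{0\}$ can lie in $D$ only if $g_v(z)>0$. Up to
sign, this means that $v=t\in T$ and $z\in O_t$, which does not happen in $X-X$.
Therefore $K+X$ is a packing, and $\ft(K)\le2/|K|=1+O(\eps^k)$.

Finally let $(\xi_j)$ be a sampling solution. Let $\sigma$ give mass $\frac12$ to
each point of
\[
\Lambda=\bigcup_{j\in\Z}(L^*+\xi_j)\times\{j\},
\]
where $L^*$ is the dual lattice. For $F\in C_c^\infty(D)$, Poisson's formula gives
\[
\int\hat F\,d\sigma=\sum_{v\in L}\sum_{j\in\Z}\int F(v,z)\,\e(-v\cdot\xi_j-jz)\,dz.
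\]
The term $v=0$ equals $\sum_jF(0,j)=F(0)$. For $t\in T$ the function $F(t,\cdot)$ is
supported in $O_t$, where $\Theta_t$ vanishes, so the term $v=t$ is zero. The change
of variable $z\mapsto-z$ gives the same for $v=-t$. For all other $v$ we have
$F(v,\cdot)=0$. Thus $\sigma$ is Parseval. Since $D^-(\Lambda)=2$, we get
$\fr(K)\le2/|K|=1+O(\eps^k)$.
\end{proof}

\section{Rigidity of Approximate Weak Tilings}

The result of this section is used in both lower bounds. From now on $\eps$ tends to
$0$ along a sequence, and we suppress the dependence on it. Let $W=[-10,10]^d$. For
a positive measure $\nu$ on $\R^d$, define a measure on $\R^n$ by
\[
\bar\nu(B)=\int_{B\times\R}(1-|z|)_+\,d\nu(x,z).
\]

\begin{prop}\label{prop:rigid}
Suppose that the positive measures $\nu=\nu_\eps$ satisfy
\begin{equation}\label{eq:weak}
\nu=\delta_0\text{ on }D,\qquad\|\mathbf 1_K*\nu-1\|_{L^2(W)}=o(\eps).
\end{equation}
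Then $\bar\nu\bigl(B(v,\eta\eps)\bigr)\to1$ for every root $v$ and every fixed $\eta>0$.
\end{prop}

Put $G(x)=\int_I(\mathbf 1_K*\nu)(x,z)\,dz$ and $W'=[-3,3]^n$. By \eqref{eq:weak} and
\eqref{eq:sandwich},
\begin{equation}\label{eq:G}
\|G-1\|_{L^2(W')}=o(\eps),\qquad
\mathbf 1_{(1-\kappa)P_0}*\bar\nu\le G\le\mathbf 1_{P^+}*\bar\nu .
\end{equation}
On $W'$ only the restriction of $\bar\nu$ to $[-8,8]^n$ matters, and by
\eqref{eq:weak} its mass is bounded. It suffices to argue along a subsequence on
which this restriction converges weakly, say to $\nu_0$. Letting $\eps\to0$ and then
$\kappa\to0$, we get
\begin{equation}\label{eq:nu0}
\nu_0=\delta_0\text{ on }\Int(2P_0),\qquad\mathbf 1_{P_0}*\nu_0=1\text{ a.e. on }W'.
\end{equation}

\begin{lem}\label{lem:atoms}
We have $\nu_0(\{w\})=1$ for every root $w$.
\end{lem}

\begin{proof}
For a root $v$ let $Y_v=2\ri F_v$. These sets are pairwise disjoint. By Fubini's
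theorem, for almost every $x\in\ri F_v$ there is a sequence $h\downarrow0$ along which
$\nu_0\{y:x+hv\in P_0+y\}=1$. Since $\nu_0$ is finite, the points $y$ which lie in
infinitely many of these sets have total mass at least $1$. They satisfy $y\ne0$ and
$y-x\in P_0$. By \eqref{eq:nu0}, $\nu_0$-almost every such $y$ has $y\cdot v'\ge2$ for
some root $v'$. This forces $x\cdot v'=(y-x)\cdot v'=1$. Hence $v'=v$, $y-x\in F_v$
and $y\in Y_v$. We have shown that
\begin{equation}\label{eq:cover}
\nu_0\{y\in Y_v:\ y-x\in F_v\}\ge1\qquad\text{for a.e. }x\in F_v.
\end{equation}
If $y-x\in F_v$, then $x+v-y\in F_v$ as well, so $P_0+y$ contains the segment
$[x,x+v]$. Thus the translates with $y\in Y_v$ already cover almost every point of
the prism $\Pi_v=F_v+[0,1]v$ with mass $1$. By \eqref{eq:nu0},
\begin{equation}\label{eq:prism}
|(P_0+y)\cap\Pi_v|=0\qquad\text{for $\nu_0$-a.e. }y\notin Y_v.
\end{equation}

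Now let $y\in Y_w\setminus\{w\}$. The facet $y-F_w$ of $P_0+y$ is a non-trivial
translate of $F_w$ in the same hyperplane, and both contain $y/2$ in their relative
interiors. So $\ri(y-F_w)$ contains a point $p$ of the relative boundary of $F_w$.
This point lies in $F_v$ for some root $v$ adjacent to $w$. Since $v\cdot w>0$, for
small $h>0$ the point $p+hv\in\Pi_v$ is interior to $P_0+y$. Hence
$|(P_0+y)\cap\Pi_v|>0$. By \eqref{eq:prism} we get $\nu_0(Y_w\setminus\{w\})=0$. Now
\eqref{eq:cover} gives $\nu_0(\{w\})\ge1$, and \eqref{eq:nu0} gives equality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $w$ be adjacent to $v$, and put $p=(v+w)/3$. The only facets of $P_0$ through $p$
are $F_v$ and $F_w$. In the same way, $p$ lies on exactly two facets of each of
$P_0+v$ and $P_0+w$. Near $p$ the three cells are the sets where the maximum of $0$,
$x\cdot v-1$ and $x\cdot w-1$ is attained by the first, second and third entry. So
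they cover an open ball $U'$ centred at $p$. By Lemma \ref{lem:atoms} and
\eqref{eq:nu0}, we have $\nu_0=\delta_0+\delta_v+\delta_w$ on the open set $U'+P_0$.

Fix a smaller ball $U$ centred at $p$, and a small $\rho>0$. It follows that
$\bar\nu(B(v,\rho))\to1$, and that the part of $U+P^+$ outside
$\{0\}\cup B(v,\rho)\cup B(w,\rho)$ has $\bar\nu$-measure $o(1)$. Put
\[
a(x)=Q(x,v)-\tfrac12Q(v),\qquad b(x)=Q(x,w)-\tfrac12Q(w),
\]
and
\[
\Delta=\{x\in U:\ a(x)>0>b(x),\ a(x)-b(x)<\eta\eps\}.
\]
Then $|\Delta|\ge c(\eta\eps)^2$. By \eqref{eq:G} and the Cauchy--Schwarz inequality,
the mean of $G$ over $\Delta$ tends to $1$.

Let us see which translates $P^++y$ contain a point $x\in\Delta$. The value $y=0$ is
excluded since $a(x)>0$. For $\bar\nu$-almost every $y\in B(w,\rho)$, Lemma
\ref{lem:body}(c) gives $Q(y-w,w)\ge0$. Then $b\ge0$ on $P^++y$, so these $y$ are
excluded too. If $y=v+y'$, the inequality of $P^+$ for the root $w-v$ reads
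$Q(y',v-w)\le a(x)-b(x)$. Therefore
\[
\sup_\Delta G\le o(1)+\bar\nu\{v+y':\ |y'|<\rho,\ Q(y',v-w)<\eta\eps\}.
\]

Apply this to all $w$ adjacent to $v$, and use Lemma \ref{lem:body}(c) for the root
$v$. Outside a set of mass $o(1)$, the points $v+y'\in B(v,\rho)$ satisfy
\[
Q(y',w)<\eta\eps,\qquad Q(y',v-w)<\eta\eps,\qquad Q(y',v)\ge0
\]
for all such $w$. This gives $|Q(y',w)|<\eta\eps$. The adjacent roots span $\R^n$, so
$|y'|\le C\eta\eps$. As $\eta$ is arbitrary, the proof is finished.
\end{proof}

\section{Lower Bounds for $\ft(K)$ and $\fr(K)$}

Our goal here is the following pair of statements.

\begin{prop}\label{prop:lowt}
If the system has no packing solution, then $\ft(K)\ge1+c\eps^2$.
\end{prop}

\begin{prop}\label{prop:lowr}
If the system has no sampling solution, then $\fr(K)\ge1+c\eps^2$.
\end{prop}

In each case we assume that the excess is $o(\eps^2)$ along a sequence, and we
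construct a solution.

\subsection{Packings}

Fix an integer $N$. By averaging over the position of a cube, we find packings $K+X$
which leave a volume $o(\eps^2)$ of $[-N-20,N+20]^d$ uncovered. Some point of $X$ then
lies in $[-3,3]^d$, and we move it to the origin. For $q\in X\cap[-N-3,N+3]^d$, the
measure $\sum_{q'\in X}\delta_{q'-q}$ satisfies \eqref{eq:weak}.

The number of these points $q=(y,z)$ is bounded. We label them and pass to a
subsequence along which each of them converges, and each ratio
$\operatorname{dist}(y,L)/\eps$ converges in $[0,\infty]$. For $v\in L$, let $Z_v$ be
the set of limits of the heights $z$ of the labelled points with $y=v+o(\eps)$. Then
$0\in Z_0$, and the following hold.
\begin{enumerate}
\item Different points contributing to $Z_v$ have limiting heights at least $1$ apart.
\item If $t\in T$, then $(Z_{v+t}-Z_v)\cap O_t=\emptyset$.
\item If $z\in Z_v$, $|z|\le1$, $\|v\|_\infty\le N$ and $w$ is a root, then
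$z+I\subset Z_{v+w}+I$.
\end{enumerate}
The first two follow from $(X-X)\cap D=\{0\}$, together with \eqref{eq:sandwich} and
Lemma \ref{lem:body}(b). For the third, use Proposition \ref{prop:rigid} with $\eta$
smaller than all the non-zero limiting ratios. It gives
\[
\sum_{z'\in Z_{v+w}}|(z+I)\cap(z'+I)|=\sum_{z'\in Z_{v+w}}(1-|z-z'|)_+=1,
\]
and by (1) the intervals $z'+I$ do not overlap.

By (3) and induction, $I\subset Z_v+I$ whenever $v$ is a sum of at most $N$ roots. For
such $v$, (1) shows that $Z_v$ contains a number $u(v)\in[0,1)$, and that it also
contains $u(v)-1$ if $u(v)>0$. So if $v$ and $v+t$ are two such sums, every
representative in $(-1,1)$ of $u(v+t)-u(v)\bmod1$ belongs to $Z_{v+t}-Z_v$. Since
$O_t\subset(-1,1)$, property (2) gives $u(v+t)-u(v)\in J_t$ modulo $1$.

Now let $N\to\infty$. The arcs are closed and $\T^L$ is compact, so we obtain a packing
solution. This proves Proposition \ref{prop:lowt}.

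\subsection{Reduction of a frame to an approximate weak tiling}

Assume that $\fr(K)<1+\delta$, where $0<\delta=o(\eps^2)$. For each $\eps$ choose a
Parseval measure $\sigma=\sum_\Lambda w_\lambda\delta_\lambda$, and cubes $\Omega_N$
with sides tending to infinity, such that
\[
\#(\Lambda\cap\Omega_N)\le(1+\delta)|K||\Omega_N|.
\]
As in \cite{LM}, we pass to an autocorrelation. The measures
\[
\Gamma_N=\frac1{|\Omega_N|}\sum_{\lambda,\lambda'\in\Lambda\cap\Omega_N}
w_\lambda w_{\lambda'}\,\delta_{\lambda-\lambda'}
\]
are uniformly translation bounded. With $\eps$ fixed, pass to a subsequence along
which they converge vaguely to a measure $\Gamma$. Then
$\int H\,d\Gamma_N\to\int H\,d\Gamma$ for every continuous $H$ whose maximal moduli
over the cubes of the integer grid are summable. The measure $\Gamma$ is positive, even
and positive definite. By the Bochner--Schwartz theorem, $\nu=\hat\Gamma$ is a positive
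measure.

\begin{lem}\label{lem:auto}
The measures $\nu$ satisfy \eqref{eq:weak}.
\end{lem}

\begin{proof}
For $F\in C_c^\infty(D)$ and $\zeta\in\R^d$, Lemma \ref{lem:parseval} gives
$\int\hat F(\lambda-\zeta)\,d\sigma(\lambda)=F(0)$. We integrate this over
$\zeta\in\Omega_N$, first against Lebesgue measure and then against $\sigma$. The
boundary terms are $o(|\Omega_N|)$, since $\hat F$ decays rapidly and $\sigma$ is
translation bounded. We get
\[
\sigma(\Omega_N)/|\Omega_N|\to1,\qquad\int\hat F\,d\Gamma=F(0).
\]
Thus $\Gamma$ is Parseval and $\nu=\delta_0$ on $D$. By the Cauchy--Schwarz inequality,
\[
\Gamma(\{0\})\ge\limsup_N\frac1{|\Omega_N|}\sum_{\lambda\in\Lambda\cap\Omega_N}w_\lambda^2
\ge\gamma:=\frac1{(1+\delta)|K|}.
\]
So $\Gamma'=\Gamma-\gamma\delta_0$ is positive, and
\[
\int|\hat{\mathbf 1}_K|^2d\Gamma'=|K|-\gamma|K|^2\le\delta|K|.
\]
Let $f\in C_c^\infty(\Int W)$. Cutting $W$ into cubes of side $\frac12$, each of which
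fits in a translate of $K$, we see that $\int|\hat f|^2d\Gamma\le C\|f\|_2^2$. Hence
\[
\Bigl|\int f\cdot\Bigl(\mathbf 1_K*\nu-\frac1{1+\delta}\Bigr)\Bigr|
=\Bigl|\int\hat f\,\hat{\mathbf 1}_K\,d\Gamma'\Bigr|\le C\sqrt\delta\,\|f\|_2.
\]
Since $\sqrt\delta=o(\eps)$, the lemma follows.
\end{proof}

\subsection{Construction of a sampling solution}

By Lemma \ref{lem:auto} and Proposition \ref{prop:rigid}, we can choose
$\eta=\eta_\eps\to0$ so slowly that
\begin{equation}\label{eq:eta}
\bar\nu\bigl(B(v,\eta^2\eps)\bigr)\to1\qquad\text{for every root }v.
\end{equation}
Fix a real even $\chi\in C_c^\infty(\R^n)$ with $\chi(0)=1$ and $\hat\chi\ge0$. Put
$\chi_\eps(x)=\chi(x/(\eta\eps))$ and $\phi=\hat\chi_\eps$. For $\zeta\in\R^d$, translate
$\sigma$ by $-\zeta$, multiply it by $\phi(\xi)$, and project the result to
$(\R^n/L^*)\times\R$. Call this positive measure $\mu_\zeta$.

Apply \eqref{eq:pars} to the translate of $\sigma$, with $F(x,z)=\chi_\eps(x)\psi(z)$
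and with $F(x,z)=\chi_\eps(x-t)\psi(z)$. We obtain
\begin{align}
\int\hat\psi(s)\,d\mu_\zeta&=\psi(0),&&\psi\in C_c^\infty(-1,1),\label{eq:M1}\\
\int\e(-t\cdot\xi)\hat\psi(s)\,d\mu_\zeta&=0,&&\psi\in C_c^\infty(O_t),\ t\in T.\label{eq:M2}
\end{align}
The second identity uses Lemma \ref{lem:body}(b), and holds once $\eta$ is small in
terms of the support of $\psi$. By \eqref{eq:M1}, the $\mu_\zeta$-measure of a strip
$s_1\le s\le s_1+1$ is bounded uniformly in $s_1$, $\zeta$ and $\eps$.

We select $\zeta$ by averaging. Let
\[
V(\xi,s)=\Bigl(\frac{\sin\pi s}{\pi s}\Bigr)^2\sum_{v\text{ root}}
\bigl(1-\cos(2\pi v\cdot\xi)\bigr),
\]
\[
\mathcal E(\mu)=\iint e^{-\pi s^2}V(\xi-\xi',s-s')\,d\mu(\xi,s)\,d\mu(\xi',s').
\]
For fixed $\eps$, replacing $\sigma$ by its restriction to $\Omega_N$ changes
$\int_{\Omega_N}\mathcal E(\mu_\zeta)\,d\zeta$ by $o(|\Omega_N|)$, again by translation
boundedness. After this replacement, the integral over all $\zeta\in\R^d$ equals
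$|\Omega_N|\int H\,d\Gamma_N$, where $H(\xi,s)=(\phi*\phi)(\xi)V(\xi,s)$. The function
$H$ is the Fourier transform of
\[
(1-|z|)_+\sum_{v\text{ root}}\bigl(\chi_\eps^2(x)-\chi_\eps^2(x-v)\bigr).
\]
Mollifying in $z$ shows that the relation $\nu=\hat\Gamma$ may be applied to this
function. As $\bar\nu=\delta_0$ near the origin, we get
\[
\inf_\zeta\mathcal E(\mu_\zeta)\le\int H\,d\Gamma
=\sum_{v\text{ root}}\Bigl(1-\int\chi_\eps^2(x-v)\,d\bar\nu(x)\Bigr)\le o(1),
\]
where the last step is \eqref{eq:eta}.

Choose $\zeta=\zeta_\eps$ with $\mathcal E(\mu_\zeta)\to0$, and let $\mu$ be a vague
limit point of these measures. By the uniform bound on strips, $\mu$ satisfies
\eqref{eq:M1} and \eqref{eq:M2}. Also $\mathcal E(\mu)=0$, since the integrand is
continuous and non-negative. The roots generate $L$, so any two points $(\xi,s)$ and
$(\xi',s')$ of the support of $\mu$ satisfy
\begin{equation}\label{eq:dich}
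\xi=\xi'\text{ in }\R^n/L^*\qquad\text{or}\qquad s-s'\in\Z\setminus\{0\}.
\end{equation}

Suppose first that all points of the support have the same $\xi$. Then \eqref{eq:M1}
and \eqref{eq:M2} give $\psi(0)=0$ for all $\psi\in C_c^\infty(O_t)$. So $0\in J_t$ for
every $t$, and a constant sequence is a sampling solution.

Otherwise, \eqref{eq:dich} shows that all the heights $s$ lie in one coset $s_0+\Z$,
and that each height carries at most one point. Thus
$\mu=\sum_jm_j\delta_{(\xi_j,s_0+j)}$ with $m_j\ge0$. Take
$\psi_0\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. Then
$\psi_0(0)=\hat\psi_0(0)=1$, and $\hat\psi_0$ vanishes at the other integers. Using
\eqref{eq:M1} with $\psi(z)=\psi_0(z)\e((s_0+j)z)$, we find $m_j=1$. Finally
\eqref{eq:M2}, applied to $\psi(z)\e(s_0z)$, becomes
\[
\sum_j\e(-t\cdot\xi_j)\hat\psi(j)=0,\qquad\psi\in C_c^\infty(O_t).
\]
This says that $\Theta_t$ vanishes on $O_t$. So $(\xi_j)$ is a sampling solution, and
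Proposition \ref{prop:lowr} is proved.

\section{Two Systems of Arcs}

It remains to separate the two kinds of solutions.

\begin{prop}\label{prop:systems}
For $n\ge7$ there is a system of order at least $\max(4,n-8)$ with a packing solution
and no sampling solution. For $n\ge14$ there is a system of order at least
$\max(4,n-15)$ with a sampling solution and no packing solution.
\end{prop}

We begin with the smallest values of $n$.

\begin{lem}\label{lem:seven}
For $n=7$ there is a system with a packing solution and no sampling solution.
\end{lem}

\begin{proof}
For $b\in\{0,1\}^3$ let $t_b=(b_1,b_2,b_3,1-b_1,1-b_2,1-b_3,1)$, so that $\ell(t_b)=4$.
Assign the arc $\{0\}$ to $t_{000},t_{110},t_{101},t_{011}$, the arc
$[-\frac13,\frac13]$ to $t=t_{100}$, and the arc $[\frac13,\frac23]$ to $t'=t_{010}$.
The function which equals $\frac13$ when $v_1+v_2+v_3$ is odd, and $0$ otherwise, is a
packing solution.

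Suppose that $(\xi_j)$ is a sampling solution. Since
\[
t-t'=t_{101}-t_{011},\qquad2t=t_{110}+t_{101}-t_{011}+t_{000},
\]
both $(t-t')\cdot\xi_j$ and $2t\cdot\xi_j$ are constant modulo $1$. By the first fact,
$\Theta_t$ is a multiple of $\Theta_{t'}$, so it is supported in $\{\pm\frac13\}$. Hence
the numbers $a_j=\e(t\cdot\xi_j)$ satisfy $a_0+a_1+a_2=0$. By the second fact
$a_j=\pm a_0$, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:fourteen}
For $n=14$ there is a system with a sampling solution and no packing solution.
\end{lem}

\begin{proof}
Let $h_0,\dots,h_5\in(\Z/3\Z)^6$ be the rows of the matrix
\[
\begin{pmatrix}
0&0&0&0&0&0\\0&0&1&1&2&2\\0&1&0&2&2&1\\0&1&2&0&1&2\\0&2&2&1&0&1\\0&2&1&2&1&0
\end{pmatrix}
\]
used in \cite{Ta}. The rows sum to zero, and the difference of two distinct rows
contains each residue twice. Name the basis vectors of $\Z^{14}$ as $e_0$, $e_5$ and
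$e_{i,l}$, where $1\le i\le4$ and $1\le l\le3$. Define a homomorphism $\pi$ by
$\pi(e_0)=h_0$, $\pi(e_5)=h_5$ and $\pi(e_{i,l})=h_i$. Let $T$ consist of all
$t\in L\cap\{0,1\}^{14}$ such that $\ell(t)\ge4$ and $\pi(t)=h_i-h_j$ for some $i,j$.
Put $J_t=\{0\}$ if $\pi(t)=0$, and $J_t=[\frac16,\frac56]$ otherwise.

Choose a $6$-periodic sequence $\xi_j$ such that $v\cdot\xi_j\equiv\frac13\pi(v)_j$
modulo $1$ for $v\in\Z^{14}$, where the coordinate index is read modulo $6$. The sequence
$\e(t\cdot\xi_j)$ is constant if $\pi(t)=0$. For the other $t\in T$ it has period $6$
and mean zero, so $\Theta_t$ is supported in $\{\frac16,\dots,\frac56\}$. Thus $(\xi_j)$
is a sampling solution.

Suppose that $u$ is a packing solution. It is invariant under the group $E$ generated by
the $t\in T$ with $\pi(t)=0$. Writing $\tau_i=e_{i,1}+e_{i,2}+e_{i,3}$, we see that $E$
contains all the vectors
\begin{equation}\label{eq:E}
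e_0+e_{1,l_1}+e_{2,l_2}+e_{3,l_3}+e_{4,l_4}+e_5,\qquad e_0+\tau_i,\qquad\tau_1+\tau_2.
\end{equation}
We compute modulo $E$. The three vectors $e_{i,l}$ have a common class $e_i$, and
\[
e_0+\dots+e_5=0,\qquad e_0+3e_i=0\quad(1\le i\le4),\qquad2e_0=0.
\]
The elements $y_i=e_i-e_0\in L/E$ therefore satisfy $3y_i=0$ for $i\le4$, and
$y_1+\dots+y_5=0$. They generate a finite group $Y$ whose order is a power of $3$.

For distinct $i,j\in\{0,\dots,5\}$, one of $\pm(y_j-y_i)$ is the class of some $t\in T$
with $J_t=[\frac16,\frac56]$. Indeed, if $1\le j\le4$, take the first vector in
\eqref{eq:E} and replace its term of index $i$ by a second basis vector of index $j$.
For the remaining pair $\{0,5\}$, take $e_5+\tau_1$.

It follows that, for each $y\in Y$, the six points $u(y+y_i)$ are at mutual distances
at least $\frac16$ in $\T$. So they are equally spaced, and exactly one of them lies in
$[0,\frac16)$. Summing over $y\in Y$ gives
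\[
6\cdot\#\{y\in Y:\ u(y)\in[0,\tfrac16)\}=\#Y.
\]
This is impossible, because $\#Y$ is odd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:systems}]
Start from one of the two systems, in dimension $n_0=7$ or $n_0=14$, and append $n-n_0$
zero coordinates to its vectors. Let $m$ be the largest even integer not exceeding
$n-n_0$. If $m\ge4$, let $p$ be the sum of $m$ of the new basis vectors, replace each $t$
by $t+p$ with the same arc, and add the vector $p$ with the arc $\{0\}$. The resulting
system has order at least $\max(4,n-n_0-1)$.

A solution of the new system, of either kind, restricts to a solution of the old one.
When $p$ is present this holds because $J_p=\{0\}$. Conversely, a sampling solution
extends by appending zeros. A packing solution extends to a function invariant under
$p$ (if $p$ is present), and then to all of $L$ by copying it on each coset.
\end{proof}

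Since $d=n+1$, Theorem \ref{thm:main} follows from Propositions \ref{prop:upper},
\ref{prop:lowt}, \ref{prop:lowr} and \ref{prop:systems}.

\end{document}
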